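\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde O}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Vol}{Vol}

\title{Typical metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the polytope of metrics on $n$ points with diameter at most $2$ has volume $\exp((\kappa+o(1))n^{3/2})$, where $\kappa$ is given by a pair of integral equations. In almost every such metric, the least distance is $1-(1+o(1))\sqrt{3\log n/(2n)}$. We also find the limiting density of a single distance near $1$ and near $2$, and show that the volume is eventually increasing in $n$. This answers questions of Kozma, Meyerovitch, Peled and Samotij.
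\end{abstract}

\section{Overview}

Our subject is the shape of a random finite metric space. Let $M_n$ be the set of vectors $d\in[0,2]^N$, indexed by the $N=\binom n2$ pairs of $[n]$, which obey every triangle inequality. This is the \emph{metric polytope}. We determine the logarithm of its volume asymptotically, and describe the distances in almost every\footnote{That is, all but a proportion $o(1)$ of the volume. Throughout, $n$ is large, logarithms are natural, $z_+=\max(z,0)$, and $\tO$ hides a power of $\log n$. An event has \emph{overwhelming} probability if it fails with probability $n^{-\omega(1)}$.} one of its elements. Descriptions of this kind are known for many classes of graphs, among them those with no triangle \cite{EKR}, no induced four-cycle \cite{PS}, or no induced copy of a given tree \cite{RY}.

It helps to see first where the order $n^{3/2}$ comes from. Every vector in $[1,2]^N$ is a metric, so $\Vol(M_n)\ge1$. If we let distances drop to $1-\delta$, we gain about $\delta$ for each pair. However, when $ik$ and $kj$ both have length close to $1-\delta$, the pair $ij$ loses the top $2\delta$ of its range. For $\delta$ much smaller than $n^{-1/2}$, few pairs are spanned by such a path. For $\delta$ much larger, nearly all are, and the loss is twice the gain. So we set
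\[
\eps=n^{-1/2},\qquad x_e=(d_e-1)/\eps,\qquad D=(\log n)^3,\qquad I=[-D,\sqrt n],
\]
and let $M_n'$ consist of the $d\in M_n$ with $x\in I^N$. We will see that $M_n'$ is almost all of $M_n$.

\begin{definition}
Let $x\in I^N$. A pair $e$ is \emph{short} if $x_e<D$. The \emph{pattern} of $x$ is the set of short pairs together with their values. The \emph{loss} of $ij$ is
\[
Z_{ij}=Z_{ij}(x)=\max_{k\ne i,j}\,(-x_{ik}-x_{kj})_+ .
\]
A metric in $M_n'$ with a given pattern is an \emph{extension} of that pattern.
\end{definition}

The losses lie in $[0,2D]$ and depend only on the pattern.

\begin{claim}\label{ext}
Let $d$ be uniform in $M_n'$.
\begin{itemize}
\item[(a)] Every pattern has an extension. Given the pattern, the distances $d_e$ of the pairs which are not short are independent and uniform on $[1+\eps D,2-\eps Z_e]$.
\item[(b)] Given all the other coordinates, $x_e$ has density at most $2\eps$.
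\end{itemize}
\end{claim}

\begin{proof}
The conditions $d_{ij}\le 2$ and $d_{ij}\le d_{ik}+d_{kj}$ for all $k$ say exactly that $x_{ij}\le\sqrt n-Z_{ij}$. This is automatic when $ij$ is short, which proves (a). Given the other coordinates, $x_e$ is uniform on an interval containing $[D,\sqrt n-2D]$, which proves (b).
\end{proof}

We call $\prod(1-\eps D-\eps Z_e)$, taken over the pairs which are not short, the \emph{weight} of the pattern. It is the volume of the set of its extensions. Our main theorem is as follows.

\begin{theorem}\label{main}
There is a constant $\kappa>0.18$, given by (\ref{kappa}) below, such that
\begin{itemize}
\item[(a)] $\log\Vol(M_n)=\kappa n^{3/2}+\tO(n^{5/4})$, and
\item[(b)] almost every $d\in M_n$ satisfies $\displaystyle\min_e d_e=1-(1+o(1))\sqrt{\frac{3\log n}{2n}}$.
\end{itemize}
\end{theorem}

This strengthens results of Kozma, Meyerovitch, Peled and Samotij \cite{KMPS}. They proved that
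\[
(1/6+o(1))n^{3/2}\le\log\Vol(M_n)\le O(n^{3/2}),
\]
and that for some $c>0$ the least distance is almost always at least $1-n^{-c}$. They also bounded $\Prob(d_{12}<1)$ from above. They asked for the order of this probability, whether the density of $d_{12}$ rescaled around $1$ has a limit, and whether the volume increases with $n$. Theorem \ref{dens} answers the first two questions, and Theorem \ref{mono} answers the third for large $n$. Earlier bounds on the volume are due to Mascioni \cite{Mas}. For metrics with integer distances, see \cite{MT,BW}.

Our proof has parallels with that of Reed and Yuditsky \cite{RY}, whose terminology we borrow. They separate a graph into a pattern, which carries little information, and an extension of it. They show that certain \emph{dangerous} sets in a pattern destroy choices for the extension, and they feed each resulting restriction on the patterns back into the count. Here the dangerous sets are the paths $ikj$ with $x_{ik}+x_{kj}<0$, and we go through three rounds of counting.

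In \cite{RY} a dangerous set costs far more than it gains. Here the cost and the gain have the same order, so we must account for them exactly. We do so using convexity and Knothe's triangular map \cite{Kn}. The underlying tangent inequality is in the tradition of Talagrand \cite{Ta} and McCann \cite{Mc}. The principle that product measures are nearly optimal for suitable convex energies is developed, under a strong convexity hypothesis, by Lacker, Mukherjee and Yeung \cite{LMY}. A fixed point equation analogous to ours describes triangle-free graphs of density $c/\sqrt n$ for small $c$ \cite{JPPS}.

In Section \ref{profile} we define $\kappa$, state the finer results and prove the lower bound on the volume. In Section \ref{approx} we show that $M_n'$ is almost all of $M_n$ and prove the upper bound. Section \ref{final} completes the proofs.

\section{Typical Distances and Growth Rate of the Metric Polytope}\label{profile}

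\subsection{The Limiting Profile}

Three pairs of lengths $2-\eps a$, $1+\eps b$ and $1+\eps c$ violate a triangle inequality when $a+b+c<0$. This suggests that the density of a distance is about $f(b)$ at $1+\eps b$ and about $g(a)$ at $2-\eps a$, where for real $b$ and $a\ge0$,
\begin{equation}\label{sys}
\begin{split}
f(b)&=\exp\Big(-2\iint_{a>0,\ a+b+c<0}g(a)f(c)\,da\,dc\Big),\\
g(a)&=e^{-m(a)},\qquad m(a)=\iint_{a+b+c<0}f(b)f(c)\,db\,dc .
\end{split}
\end{equation}
We write
\[
\Lambda(y)=\int_{-\infty}^yf,\qquad J(y)=\int_{-\infty}^y\Lambda,\qquad u(b)=2\int_{c<-b}f(c)g(-b-c)\,dc ,
\]
so that $f'=uf$.

\begin{lemma}\label{exist}
The system (\ref{sys}) has a solution such that, for some $C$ and all $y\ge0$,
\begin{equation}\label{tails}
e^{-y^2-C(1+y)}\le f(-y)\le e^{-y^2/15},\qquad 1-f(y)\le Ce^{-y^2/15}.
\end{equation}
For every such solution, $g(0)=1/2$ and
\begin{equation}\label{Aeq}
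A:=\int_{\mathbb R}(f(b)-\one_{b>0})\,db=\int_0^\infty(1-g(a))\,da .
\end{equation}
\end{lemma}

\begin{proof}
Fix $R>0$. We first put $f=0$ on $(-\infty,-R)$ and impose the first equation only for $b\ge-R$. It gives $f=1$ on $[R,\infty)$. The right-hand side defines a continuous map from the continuous functions $[-R,R]\to[0,1]$ to a uniformly Lipschitz family of such functions. By Schauder's theorem, it has a fixed point. For this fixed point,
\begin{equation}\label{half}
1\ge\int uf=2\iint_{b+c<0}f(b)f(c)g(-b-c)=2\int_0^\infty g'=2(1-g(0)).
\end{equation}
Since $g$ is increasing, $1/2\le g\le1$. So for $b\ge-R$ we have
\[
\Lambda(-b)\le u(b)\le2\Lambda(-b),\qquad e^{-2J(-b)}\le f(b)\le e^{-J(-b)}.
\]
In particular $f'\ge\Lambda(0)f$ on $[-R,0]$, and so $f(b)\ge\Lambda(0)\Lambda(b)$ for $b\le0$. Integrating this over $b\le0$ gives $J(0)\le1$.

Hence $f\ge e^{-2}$ on $[0,\infty)$, and $J(y)\ge y^2/15$ for $y\ge0$. This gives the upper bound on $f(-y)$. That bound in turn gives $J(-y)=O(e^{-y^2/15})$ and $J(y)\le y^2/2+O(1+y)$, which yield the other two bounds in (\ref{tails}) for $y\le R$. The constants do not depend on $R$, and $u(b)=O(1+|b|)$. By the Arzel\`a--Ascoli theorem and dominated convergence, some limit as $R\to\infty$ solves (\ref{sys}) and satisfies (\ref{tails}).

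For any such solution, $\int uf=\int f'=1$, so the identities in (\ref{half}) give $g(0)=1/2$. Integrating by parts and symmetrizing, we get
\[
-A=\int bf'(b)\,db=\iint_{b+c<0}(b+c)f(b)f(c)g(-b-c)=-\int_0^\infty ag'(a)\,da,
\]
which is (\ref{Aeq}).
\end{proof}

We fix such a solution, and define
\begin{equation}\label{kappa}
\kappa=\frac12\int_{\mathbb R}f\log\frac1f=\iiint_{a>0,\ a+b+c<0}g(a)f(b)f(c)\,da\,db\,dc .
\end{equation}
Let $\rho_n$ be the density of $d_{12}$ when $d$ is uniform in $M_n$. Along with Theorem \ref{main}, we will prove the following two results.

\begin{theorem}\label{dens}
For every real $b$ and every $a>0$,
\[
\rho_n(1+\eps b)\to f(b)\qquad\text{and}\qquad\rho_n(2-\eps a)\to g(a).
\]
Moreover, $\Prob(d_{12}<1)=(\Lambda(0)+o(1))n^{-1/2}$.
\end{theorem}

It follows that the solution in Lemma \ref{exist} is unique. Since $f$ and $g$ tend rapidly to $1$, (\ref{sys}) shows that the limiting density has the Gaussian tail $f(-y)=e^{-y^2+O(y)}$.

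\begin{theorem}\label{mono}
We have $\Vol(M_{n+1})/\Vol(M_n)\ge\exp((3\kappa/2-o(1))\sqrt n)$. In particular, $\Vol(M_n)$ is increasing for large $n$.
\end{theorem}

\subsection{A Lower Bound on the Growth Rate}

We write $h$ for differential entropy, always computed in the coordinates $d$. A random vector $x\in I^N$ is \emph{free} if, given its pattern, its other coordinates are independent and uniform on $[D,\sqrt n]$. We set
\[
F(x)=h(x)-\eps\sum_e\E Z_e(x).
\]
Let $Y$ be the free vector whose pattern is distributed as the pattern of a uniform element of $M_n'$.

\begin{lemma}\label{free}
If $x$ is free and its expected number of short pairs is $\tO(n^{3/2})$, then $\log\Vol(M_n')\ge F(x)-\tO(n)$. Moreover, $\log\Vol(M_n')=F(Y)+\tO(n)$.
\end{lemma}

\begin{proof}
Replace $x$ by a uniform extension of its pattern. By Claim \ref{ext}(a), the resulting random metric has entropy
\[
h(x)+\E\sum_{e\text{ not short}}\log\Big(1-\frac{\eps Z_e}{1-\eps D}\Big)=F(x)+\tO(n).
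\]
This is at most $\log\Vol(M_n')$, with equality when $x=Y$. The vector $Y$ satisfies the hypothesis by Claim \ref{ext}(b).
\end{proof}

Let $q$ be the probability density on $I$ proportional to $f(\min(b,D))$. Let $X$ have independent coordinates with density $q$, so that $X$ is free. By (\ref{tails}), the normalizing constant of $q$ is $\sqrt n+A+n^{-\omega(1)}$.

\begin{claim}\label{poisson}
Let $U$ be a set of at most five points, let $i_1j_1,\dots,i_rj_r$ be distinct pairs in $U$, and let $a_1,\dots,a_r\ge0$. The probability that $X_{i_sl}+X_{lj_s}\ge-a_s$ for all $s$ and all $l\notin U$ is $\prod_sg(a_s)+\tO(\eps)$.
\end{claim}

\begin{proof}
For given $l$ and $s$, the inequality fails with probability $(m(a_s)+O(\eps))/n$. Two failures at the same $l$ require three short pairs, which has probability $\tO(\eps^3)$. The events for different $l$ are independent.
\end{proof}

When we apply this claim, we also need to allow for a bounded number of points $l\in U$. We will not have conditioned on the two relevant pairs at such a point, so it causes a failure with probability only $\tO(\eps^2)$.

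\begin{corollary}\label{lower}
$F(X)=\kappa n^{3/2}+\tO(n)$, and so $\log\Vol(M_n)\ge\kappa n^{3/2}-\tO(n)$.
\end{corollary}

\begin{proof}
Each coordinate of $X$ has entropy $\eps(A+2\kappa)+O(\eps^2)$. By Claim \ref{poisson} and (\ref{Aeq}), $\E Z_e(X)=A+\tO(\eps)$. Now apply Lemma \ref{free}.
\end{proof}

\begin{remark}
We can instead apply Lemma \ref{free} to independent coordinates which are uniform on $[-0.6,\sqrt n]$. Once Theorem \ref{main}(a) is proved, this gives
\[
2\kappa\ge0.6-\int_0^{1.2}(1-e^{-v^2/2})\,dv>0.36 .
\]
So $\kappa>0.18>1/6$.
\end{remark}

\section{An Approximation to Theorem \ref{main}}\label{approx}

\subsection{Three Tools}

Let $\varphi$ be a convex function on a convex body, and choose a point of the body uniformly. By Pr\'ekopa's theorem \cite{Pr}, the function $t\mapsto\Prob(\varphi\le t)$ is log-concave. Hence, for $s,r>0$,
\begin{equation}\label{lc}
\Prob(\varphi\le t-rs)\le\Big(\frac{\Prob(\varphi\le t)}{\Prob(\varphi\le t+s)}\Big)^r .
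\end{equation}

The second tool is an exact bound.

\begin{lemma}\label{one}
For $n\ge3$ and all $t$, we have $\rho_n(t)\le1$.
\end{lemma}

\begin{proof}
The facets of $M_n$ come from the triangle inequalities and the inequalities $d_e\le2$. Let $\beta$ be the $(N-1)$-dimensional volume of a facet of the second type. Let $\alpha$ be the volume of the projection of a facet of the first type along one of its three pairs. By symmetry, and because the coefficients are $\pm1$, neither number depends on the choices made.

Let $\Pi$ be the volume of the projection of $M_n$ along the coordinate $12$. Summing over the facets which bound $d_{12}$ from above, and then over those which bound it from below, we get
\[
\Pi=(n-2)\alpha+\beta=2(n-2)\alpha .
\]
Thus $\Pi=2\beta$. Every facet of the first type contains the origin. So $M_n$ is a union of $N$ cones, each with base $\beta$ and height $2$, and $\Vol(M_n)=2\beta=\Pi$. No slice $\{d_{12}=t\}$ has volume more than $\Pi$.
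\end{proof}

The third tool is Knothe's coupling \cite{Kn}. Order the pairs. Let $\xi$ have independent coordinates with a common continuous density $q_0$, positive on an interval, and let $\zeta$ be a bounded random vector with a density. Let $T_e$ be the increasing map which carries $q_0$ to the law of $\zeta_e$ given the earlier coordinates of $\zeta$. We can construct $\zeta$ one coordinate at a time by setting $\zeta_e=T_e(\xi_e)$. The random map $T_e$ depends only on the earlier coordinates of $\xi$, so it is independent of $\xi_e$.

In both of our applications, the conditional densities of $\zeta$ are locally bounded away from $0$ and $\infty$ in the interior of an interval which supports them. So $T_e$ is locally absolutely continuous. Put $\psi(z)=z-1-\log z\ge0$. The chain rule for entropy and a change of variables give
\begin{equation}\label{knothe}
h(\zeta)=h(\xi)+\sum_e\E\big[T_e'(\xi_e)-1\big]-\sum_e\E\psi(T_e'(\xi_e)).
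\end{equation}

\subsection{A First Approximation}

Our first round of counting is crude. An upper bound on the probability below is already in \cite{KMPS}, by a different argument. We include a proof so that the paper is self-contained.

\begin{lemma}\label{crude}
If $d$ is uniform in $M_n$ then $\Prob(d_{12}<1)=O(\eps\log n)$.
\end{lemma}

\begin{proof}
Put $w=\eps\log n$ and $p=w/(1+2w)$. We apply (\ref{knothe}) with $\zeta=d$ and
\[
q_0(t)=\frac{e^{-\operatorname{dist}(t,[1,2])/w}}{1+2w}\qquad(t\in\mathbb R).
\]
This density has entropy at most $4w$, and gives mass $p$ to each of $(-\infty,1)$ and $(2,\infty)$. Set
\[
\alpha_e=\E[d_e\mid\xi_e<1],\qquad\beta_e=\E[d_e\mid\xi_e>2],\qquad\sigma_e=\E[\,|1-d_e|\mid\xi_e<1].
\]
Integration by parts gives $\E T_e'(\xi_e)=(\beta_e-\alpha_e)/(1+2w)\le\beta_e-\alpha_e$. Since $h(d)=\log\Vol(M_n)\ge0$, we obtain
\begin{equation}\label{c1}
\sum_e\E\psi(T_e'(\xi_e))\le4wN+\sum_e(\beta_e-\alpha_e-1).
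\end{equation}

Let $W=\{e:\xi_e<1\}$ and $W'=\{e:\xi_e>2\}$. Let $H_k$ be the graph which $W'$ induces on the $W$-neighbours of $k$, and put $r=p^2n\sim(\log n)^2$. With overwhelming probability:
\begin{itemize}
\item[(i)] any two points have at most $1.01r$ common $W$-neighbours,
\item[(ii)] every degree in every $H_k$ is between $0.99r$ and $1.01r$, and
\item[(iii)] disjoint sets $S,S'$ in any $H_k$ are joined by at most $0.3r|S\cup S'|$ edges.
\end{itemize}
These follow from the Chernoff bound, because $H_k$ is a binomial random graph of density $p$ on $(1+o(1))pn$ vertices. For (iii), if $|S\cup S'|=s$ then the expected number of edges is at most $(1/4+o(1))rs$. The failure probability is $e^{-\Omega(rs)}$, and there are at most $(2n)^s$ choices for the sets.

Assume (i)--(iii). Fix $k$, and write $a_i=1-d_{ik}$ for $i\in V(H_k)$. For $t>0$, let $s_t(i)$ be the sign of $a_i$ if $|a_i|>t$, and $0$ otherwise. By (ii) and (iii),
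\[
\sum_{ij\in H_k}|s_t(i)+s_t(j)|\ge(0.99-0.6)r\sum_i|s_t(i)|.
\]
Integrating over $t$ gives $\sum_{ij\in H_k}|a_i+a_j|\ge0.39r\sum_i|a_i|$. Since $2z_+=z+|z|$, another use of (ii) gives
\[
\sum_{ij\in H_k}(a_i+a_j)_+\ge\frac r2\sum_i(a_i+0.38|a_i|).
\]
For each edge $ij$ of $H_k$ we have $2-d_{ij}\ge(a_i+a_j)_+$, because $d\in M_n$. Summing over $k$ and using (i), we obtain
\[
\sum_{e\in W'}(2-d_e)\ge\sum_{e\in W}\Big(1-d_e+\frac13|1-d_e|\Big).
\]
We take expectations and divide by $p$. This gives $\sum_e(\beta_e-\alpha_e-1)\le1-\frac13\sum_e\sigma_e$. So by (\ref{c1}), there is a pair $e$ with $\sigma_e+\E\psi(T_e'(\xi_e))=O(w)$.

For this $e$, let $\ell$ be the length of the interval $\{t\in[1,2]:T_e(t)<1\}$. The integral of $T_e'$ over this interval is at most $(1-T_e(1))_+$, whose expectation is at most $\sigma_e$. Since $1\le2z+6\psi(z)$ for all $z>0$, we get $\E\ell=O(w)$. Finally, $\Prob(d_e<1)\le2p+\E\ell$, and $d_e$ has the same law as $d_{12}$.
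\end{proof}

\begin{corollary}\label{prime}
A uniform element of $M_n$ lies in $M_n'$ with overwhelming probability.
\end{corollary}

\begin{proof}
Let $\delta=O(\eps\log n)$ be the bound in Lemma \ref{crude}. By Lemma \ref{one}, $\Prob(d_{12}\le1+2\delta)\ge2\delta$. So (\ref{lc}) gives $\Prob(d_{12}\le1-2r\delta)\le2^{-r}$. Take $r$ of order $(\log n)^2$ and sum over the pairs.
\end{proof}

From now on, $d$ is uniform in the convex body $M_n'$ unless we say otherwise. By Claim \ref{ext}(b) and the Chernoff bound, with overwhelming probability
\begin{equation}\label{degs}
\text{the graph of short pairs has degrees $\tO(\sqrt n)$ and codegrees $\tO(1)$.}
\end{equation}
The same is true for $X$.

\subsection{Stronger Properties of the Pattern}

We now know that the losses are $\tO(1)$, and this allows a much more accurate second round. Couple $X$ and $Y$ by Knothe's map, working in the coordinates $x$, so that $Y_e=T_e(X_e)$. The density of $Y$ is bounded away from $0$ and $\infty$ on $I^N$. Hence each $T_e$ is an increasing bijection of $I$. Put
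\[
\bar Y_e=\min(Y_e,D),\qquad\Delta_e=\bar Y_e-\min(X_e,D),
\]
so that $|\Delta_e|\le2D$.

We say that $k$ is \emph{active} for $ij$ if $Z_{ij}(X)=-X_{ik}-X_{kj}>0$. Almost surely, each pair has at most one active point. We define
\[
B_{ij}=\begin{cases}Z_{ij}(Y)+\bar Y_{ik}+\bar Y_{kj}&\text{if $k$ is active for $ij$,}\\ Z_{ij}(Y)&\text{if no point is active for $ij$.}\end{cases}
\]
Since $Z_{ij}(Y)=Z_{ij}(\bar Y)$, we have $B_{ij}\ge0$. Also,
\begin{equation}\label{breg}
Z_{ij}(Y)-Z_{ij}(X)=B_{ij}-(\Delta_{ik}+\Delta_{kj}),
\end{equation}
where the last term is present only if $ij$ has an active point $k$. Let $N_e$ be the number of pairs $ij$ with an active point $k$ such that $e\in\{ik,kj\}$. Thus $N_e$ counts the losses for which $e$ is responsible.

\begin{claim}\label{load}
$\E\,|\eps N_e-u(X_e)\one_{X_e<D}|=\tO(\eps^{3/2})$.
\end{claim}

\begin{proof}
Both terms vanish unless $X_e<D$, which has probability $\tO(\eps)$. Let $e=ik$, and condition on $X_e=b<D$. Let $N'$ count the $j$ for which $k$ is active for $ij$.

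Given also $X_{kj}=c<-b$, Claim \ref{poisson} shows that $k$ is active for $ij$ with probability $g(-b-c)+\tO(\eps)$. For two points $j,j'$, it shows that the joint probability is the product of the two corresponding values of $g$, up to $\tO(\eps)$. Integrating against $q$, we get
\[
\E N'=\tfrac12u(b)\sqrt n+\tO(1),\qquad\E N'^2=\tfrac14u(b)^2n+\tO(\sqrt n).
\]
Hence $\E|\eps N'-u(b)/2|=\tO(\eps^{1/2})$. The same holds with $i$ and $k$ exchanged, and $N_e$ is the sum of the two counts.
\end{proof}

\begin{lemma}\label{tangent}
We have $\log\Vol(M_n)=\kappa n^{3/2}+\tO(n^{5/4})$, and
\begin{equation}\label{stab}
\sum_e\E\psi(T_e'(X_e))+\eps\sum_e\E B_e=\tO(n^{5/4}).
\end{equation}
\end{lemma}

\begin{proof}
We have $q'(b)=u(b)q(b)\one_{b<D}$, and $T_e$ fixes the ends of $I$. Integrating by parts, and using $u\ge0$, we find
\[
\E[T_e'(X_e)-1]=-\E\big[u(X_e)\one_{X_e<D}(Y_e-X_e)\big]\le-\E\big[u(X_e)\one_{X_e<D}\Delta_e\big].
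\]
Summing (\ref{breg}) over all pairs gives
\[
\sum_e(Z_e(Y)-Z_e(X))=\sum_eB_e-\sum_eN_e\Delta_e .
\]
Let $\Sigma$ be the left side of (\ref{stab}). By (\ref{knothe}) and Claim \ref{load},
\[
F(Y)+\Sigma\le F(X)+\sum_e\E\big[(\eps N_e-u(X_e)\one_{X_e<D})\Delta_e\big]\le F(X)+\tO(n^{5/4}).
\]
We have $\Sigma\ge0$, and Lemma \ref{free} gives
\[
F(Y)+\tO(n)=\log\Vol(M_n')\ge F(X)-\tO(n).
\]
Both statements now follow from Corollaries \ref{lower} and \ref{prime}.
\end{proof}

This proves Theorem \ref{main}(a).

\section{The Proof of Theorem \ref{main}}\label{final}

It remains to locate the least distance. We first use (\ref{stab}) to show that $Y$ is close to $X$, which gives Theorem \ref{dens}. This controls most of the points. We next use convexity to control all of them. We can then compute the cost of one very short pair, which is our third round of counting.

\subsection{Matching the Pattern with an Independent One}

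Our aim here is the following lemma.

\begin{lemma}\label{close}
There is a constant $\gamma>0$ such that:
\begin{itemize}
\item[(a)] the expected number of pairs $e$ with $X_e<D$ and $|Y_e-X_e|>n^{-\gamma}$ is $O(n^{3/2-\gamma})$,
\item[(b)] $\sum_e\E|Z_e(Y)-Z_e(X)|=O(n^{2-\gamma})$, and
\item[(c)] $\sqrt n\,\Prob(Y_{12}\le y)\to\Lambda(y)$ for every fixed $y$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\eta=n^{-1/100}$ and $K=\sqrt{\log n}/10$. By (\ref{tails}), $f\ge n^{-1/50}$ on $[-K,D]$. Let $e$ be a uniformly random pair, chosen independently of $X$.

We first show that $T_e$ is nearly a translation. Let $O_e=\int_{-K}^D|T_e'-1|$. By (\ref{stab}),
\[
\E\int_{-K}^Df\,\psi(T_e')=\tO(n^{-1/4}).
\]
For $0<\theta<1$ we have $|z-1|\le\theta+4\psi(z)/\theta$. Taking $\theta=n^{-1/10}$ gives $\E O_e=\tO(n^{-1/10})$. So $\Prob(O_e>\eta)=\tO(n^{-0.09})$.

We next show that the translation is small. For a point $k$, put
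\[
S_k^+=\{i:-1<X_{ik}<0,\ Y_{ik}>\eta\},\qquad S_k^-=\{i:0<X_{ik}<1,\ Y_{ik}<-\eta\}.
\]
Let $\Gamma_k$ be the graph on $[n]-k$ in which $ij$ is an edge if $X_{il}+X_{lj}\ge0$ for all $l\notin\{i,j,k\}$. If an edge $ij$ of $\Gamma_k$ lies inside $S_k^+$, then $k$ is active for $ij$ and $B_{ij}\ge2\eta$. If it lies inside $S_k^-$, then no point is active for $ij$, and again $B_{ij}\ge2\eta$. By (\ref{degs}), with overwhelming probability each pair arises in this way for $\tO(1)$ points $k$. So (\ref{stab}) gives
\begin{equation}\label{few}
\sum_k\E\,|E(\Gamma_k[S_k^\pm])|=\tO(n^{7/4}/\eta).
\end{equation}

To use this, we show that $\Gamma_k$ is quasirandom by counting four-cycles, as in \cite{CGW}. Let $R_k$ be the symmetric matrix indexed by $\{i:|X_{ik}|<1\}$, with zero diagonal and other entries $\one_{ij\in\Gamma_k}-1/2$. Its index set is independent of $\Gamma_k$. By Claim \ref{poisson} and $g(0)=1/2$, the product of the entries around a four-cycle has expectation $\tO(\eps)$. The expected number of four-cycles on the index set is $O(n^2)$, and that of degenerate closed walks of length four is $O(n^{3/2})$. Hence
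\[
\E\|R_k\|^4\le\E\operatorname{tr}R_k^4=\tO(n^{3/2}).
\]
Any subset of the index set with $s$ points spans at least $s(s-1)/4-\|R_k\|s/2$ edges of $\Gamma_k$. Therefore
\[
|S_k^\pm|\le2|E(\Gamma_k[S_k^\pm])|^{1/2}+2\|R_k\|+1 .
\]
With (\ref{few}) and the Cauchy--Schwarz inequality, this yields
\[
\sum_k\E|S_k^\pm|=\tO(n^{11/8}\eta^{-1/2}).
\]

Suppose that $O_e\le\eta$ and $T_e(0)>3\eta$, where $e=ik$. Then $i\in S_k^+$ whenever $-\eta<X_e<0$. The latter event has probability $\Omega(\eta\eps)$ and is independent of $T_e$. The case $T_e(0)<-3\eta$ is symmetric. Consequently
\[
\Prob(O_e\le\eta,\ |T_e(0)|>3\eta)=\tO(n^{-1/8}\eta^{-3/2})=\tO(n^{-0.11}).
\]
We conclude that with probability $1-\tO(n^{-0.09})$,
\begin{equation}\label{acc}
|T_e(b)-b|\le4\eta\quad\text{for all }b\in[-K,D].
\end{equation}

Now (a) follows, since $T_e$ is independent of $X_e$, and (\ref{tails}) gives $\Prob(X_e<-K)=O(\eps n^{-1/1500})$.

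By (\ref{breg}), the sum in (b) is at most $\sum_e\E B_e+\sum_e\E N_e|\Delta_e|$. The first term is $\tO(n^{7/4})$. In the second, $N_e=0$ unless $X_e<D$, and $N_e=\tO(\sqrt n)$ with overwhelming probability by (\ref{degs}). So (b) follows from (a), after decreasing $\gamma$.

Finally, if (\ref{acc}) holds then $\Prob(Y_e\le y\mid T_e)=\eps(\Lambda(y)+o(1))$. In any case this conditional probability is $\tO(\eps)$, by Claim \ref{ext}(b). Since $Y_e$ has the same law as $Y_{12}$, (c) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dens}]
For $d$ uniform in $M_n$, put $G_n(y)=\sqrt n\,\Prob(d_{12}\le1+\eps y)$. By Lemma \ref{close}(c) and Corollary \ref{prime}, $G_n\to\Lambda$ pointwise. This gives the statement about $\Prob(d_{12}<1)$. The functions $\log G_n$ are concave and their limit is differentiable, so their derivatives converge too. Hence $\rho_n(1+\eps b)=G_n'(b)\to f(b)$.

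By Lemma \ref{close}(b), symmetry and Claim \ref{poisson}, $Z_{12}(Y)$ converges in law to a nonnegative variable with distribution function $g$. So Claim \ref{ext}(a) and Corollary \ref{prime} give
\[
\sqrt n\,\Prob(d_{12}\ge2-\eps a)=\E(a-Z_{12}(Y))_++o(1)\to\int_0^ag .
\]
The left side is log-concave in $a$, and we differentiate as before.
\end{proof}

The function $\Lambda(-y)$ decays faster than any exponential, and $G_n$ is log-concave. So for every fixed $\beta$ there is a $C_\beta$ such that, for all large $n$,
\begin{equation}\label{exptail}
G_n(-y)\le C_\beta e^{-\beta y}\quad\text{for all }y\ge0 .
\end{equation}
In particular, there is a $D_1=o(\log n)$ such that $\min_ex_e\ge-D_1$ with probability at least $1-n^{-10}$.

\subsection{Using Convexity at a Single Point}

For a point $v$, we define
\[
\varphi_v(y)=\eps\sum_{k\ne v}(y-x_{vk})_+,\qquad z_v=\frac1n\sum_{k\ne v}Z_{vk}.
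\]
Lemma \ref{close} controls these for most $v$. We now make the failure probabilities small enough to cover every pair of points.

\begin{lemma}\label{phi}
Let $y=\Theta(\sqrt{\log n})$, and let $\theta>0$ be fixed. Then $\varphi_1(y)\ge(1-\theta)y^2/2$ with overwhelming probability, and $\varphi_1(y)\le(1+\theta)y^2/2$ with probability $1-o(1)$.
\end{lemma}

\begin{proof}
By Lemma \ref{one} and (\ref{exptail}),
\begin{equation}\label{mean}
\E\varphi_1(y)\le(1+o(1))\int_{-\infty}^yG_n\le(1+o(1))y^2/2 .
\end{equation}
The variable $\varphi_1(y)$ depends only on the pattern, so we may compute it from $Y$. By symmetry, we may replace the point $1$ by a uniformly random point $v$.

The sum $\eps\sum_k(y-1-X_{vk})_+$ has mean $y^2/2+O(y)$ and variance $\tO(\eps)$. It exceeds $\varphi_v(y)$ by at most $2\eps D$ times the number of pairs at $v$ which are counted in Lemma \ref{close}(a). So for every fixed $\theta'>0$, the inequalities of Chebyshev and Markov give
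\[
\Prob(\varphi_1(y)\le(1-\theta')y^2/2)=O(n^{-\gamma/2}).
\]
By (\ref{mean}), $\Prob(\varphi_1(y)\le(1+\theta')y^2/2)=\Omega(1)$. Since $\varphi_1(y)$ is a convex function of $d$, (\ref{lc}) gives
\[
\Prob(\varphi_1(y)\le(1-(2r+1)\theta')y^2/2)=O(n^{-\gamma r/2})
\]
for every fixed $r$. Taking $\theta'=\theta/(2r+1)$ proves the first statement. The second follows from (\ref{mean}) and the first, which holds for arbitrarily small $\theta$.
\end{proof}

\begin{lemma}\label{zed}
There is a constant $C$ such that $\Prob(z_1>C)=O(n^{-10})$.
\end{lemma}

\begin{proof}
By Claim \ref{poisson}, the variables $Z_{vk}(X)$ have bounded means and pairwise covariances $\tO(\eps)$. Together with Lemma \ref{close}(b) and symmetry, this gives $\Prob(z_1>C_0)=O(n^{-\gamma})$ for some constant $C_0$. Here we take $\gamma<1/2$.

We cannot apply (\ref{lc}) to an upper tail. However, large losses push the longest distances at a point downwards, and this is a lower tail event. Put $y=4D$, and consider the convex function
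\[
\chi=\eps\sum_{k\ne1}\big(y-(2-d_{1k})/\eps\big)_+ .
\]
Condition on a pattern which satisfies (\ref{degs}). By Claim \ref{ext}(a), $\chi$ is then a sum of independent terms of size $\tO(\eps)$, and its mean is
\[
\frac1{2n}\sum_k(y-Z_{1k})^2+o(1).
\]
Since $0\le Z_{1k}\le y/2$, Bernstein's inequality shows that with overwhelming probability
\begin{equation}\label{chi}
y^2/2-yz_1-1\le\chi\le y^2/2-yz_1/2+1 .
\end{equation}
Hence $\Prob(\chi\le y^2/2-(C_0+1)y)=O(n^{-\gamma})$, while $\Prob(\chi\le y^2/2+y)\ge1/2$. By (\ref{lc}), there is a constant $C_1$ such that $\Prob(\chi\le y^2/2-C_1y)=O(n^{-10})$. The upper bound in (\ref{chi}) completes the proof.
\end{proof}

\subsection{Finding the Shortest Distance}

Take a pattern in which $12$ is not short, and alter it by setting $x_{12}=-t$, where $0\le t\le D$. The loss $Z_{1k}$ becomes $\max(Z_{1k},t-x_{2k})$, the loss $Z_{2k}$ changes in the symmetric way, and no other loss changes. So the weight of the pattern is multiplied by
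\[
r(t)=(1+o(1))e^{-(1+o(1))\lambda(t)},
\]
where, summing over $k\ge3$,
\[
\lambda(t)=\eps\sum_{1k\text{ not short}}(t-x_{2k}-Z_{1k})_++\eps\sum_{2k\text{ not short}}(t-x_{1k}-Z_{2k})_+ .
\]
The function $\lambda$ is nondecreasing, and $\lambda(t)\le\varphi_1(t)+\varphi_2(t)$.

\begin{proof}[Proof of Theorem \ref{main}(b)]
Fix $0<\delta<1$, and let $\theta>0$ be small in terms of $\delta$. Put $t_*=\sqrt{\frac32\log n}$. By Corollary \ref{prime}, it is enough to show that $\min_ex_e$ lies between $-(1+\delta)t_*$ and $-(1-\delta)t_*$ with probability $1-o(1)$.

First let $t=(1+\delta)t_*$. Comparing weights, we have
\begin{equation}\label{switch}
\Prob(x_{12}\le-t)=\E\Big[\one_{12\text{ not short}}\ \eps\int_t^Dr(s)\,ds\Big].
\end{equation}
If $12$ is not short and (\ref{degs}) holds, then
\begin{equation}\label{field}
\lambda(t)\ge\varphi_1(t)+\varphi_2(t)-\eps\sum_{k:\,x_{2k}<t}Z_{1k}-\eps\sum_{k:\,x_{1k}<t}Z_{2k}-o(1).
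\end{equation}
In this case $Z_{1k}$ also equals the loss $Z'_{1k}$ computed with the point $2$ deleted. In general, $Z'_{1k}\le Z_{1k}$.

Reveal the distances not involving the point $2$, and then reveal the $x_{2k}$ one at a time. By Claim \ref{ext}(b), each $x_{2k}$ falls in $[-D_1,t)$ with conditional probability at most $2\eps(t+D_1)$. The numbers $Z'_{1k}$ are already known, and are at most $2D$. So by the Chernoff bound, with overwhelming probability
\[
\eps\sum_{k:\,-D_1\le x_{2k}<t}Z'_{1k}\le4(t+D_1)z_1+1 .
\]
By Lemma \ref{zed} and the choice of $D_1$, the first sum subtracted in (\ref{field}) is therefore $o(\log n)$, except on an event of probability $O(n^{-10})$. The same holds for the second.

By Lemma \ref{phi}, outside such an event we have $\lambda(t)\ge(1-2\theta)t^2$ whenever $12$ is not short. Now (\ref{switch}) gives
\[
\Prob(x_{12}\le-t)\le\tO(\eps)\big(e^{-(1-3\theta)t^2}+n^{-10}\big)=o(n^{-2}).
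\]
Thus almost every metric has no pair with $x_e\le-t$.

Now let $t=(1-\delta)t_*$. Call a pair \emph{light} if it is not short and both of its points $v$ satisfy
\[
\varphi_v(t+1)\le(1+\theta)(t+1)^2/2 .
\]
By Lemma \ref{phi} and Claim \ref{ext}(b), with probability $1-o(1)$ at least $N/2$ pairs are light. Let $\mathcal A$ be the set of patterns with at least $N/2$ light pairs and no value at most $-t$.

Take a pattern in $\mathcal A$, and give one of its light pairs a value in $[-t-1,-t]$. This multiplies the weight by at least $e^{-(1+2\theta)t^2}$. The altered pair is the only one with value at most $-t$, so the new pattern determines the old one. Therefore
\[
\Prob(\mathcal A)\cdot\frac N2\cdot\eps\,e^{-(1+2\theta)t^2}\le1 .
\]
Since $(1+2\theta)(1-\delta)^2<1$, this gives $\Prob(\mathcal A)=o(1)$. Thus almost every metric has a pair with $x_e\le-t$.
\end{proof}

\subsection{Adding a Point}

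\begin{proof}[Proof of Theorem \ref{mono}]
We keep the values of $\eps$ and $D$, and add a point $0$ to the pattern of a uniform element of $M_n'$. Claim \ref{ext}(a) still applies to the enlarged pattern. Comparing weights, we see that $\Vol(M_{n+1})/\Vol(M_n')$ is at least
\[
\E\int_{I^n}e^{-(1+o(1))\eps L}\prod_k\eps\,dx_{0k},
\qquad L=\sum_kZ_{0k}+\sum_{i<j}(-x_{0i}-x_{0j}-Z_{ij})_+ ,
\]
where the $Z_{ij}$ are the old losses. Let the $x_{0k}$ be independent with density $q$. By Jensen's inequality, the logarithm of the ratio is at least
\begin{equation}\label{jensen}
(A+2\kappa+o(1))\sqrt n-(1+o(1))\eps\,\E L .
\end{equation}

Given the old pattern, the probability that $Z_{0k}\le a$ is at least
\[
\exp\Big(-(1+o(1))\eps\sum_j\Lambda(-a-x_{jk})\Big).
\]
Applying Jensen's inequality again, we get
\[
\Prob(Z_{0k}\le a)\ge\exp\Big(-(1+o(1))\int f(b)G_n(-a-b)\,db\Big).
\]
By (\ref{exptail}) and Lemma \ref{one}, $G_n(y)=O(e^y)$ for all real $y$. So the integral is $O(e^{-a})$, and it tends to $m(a)$. By dominated convergence and (\ref{Aeq}), $\E Z_{0k}\le A+o(1)$.

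The limiting distribution function of $Z_{ij}$ is $g$. Hence
\[
n\,\E(-x_{0i}-x_{0j}-Z_{ij})_+\to\iint_{b+c<0}f(b)f(c)\int_0^{-b-c}g(a)\,da\,db\,dc=\kappa .
\]
Thus $\E L\le(A+\kappa/2+o(1))n$, and (\ref{jensen}) is at least $(3\kappa/2-o(1))\sqrt n$. Corollary \ref{prime} completes the proof.
\end{proof}

\end{document}
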